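\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\dd{{\rm d}}
\def\T{\mathbb T}
\def\e{\varepsilon}
\def\dv{\operatorname{div}}
\def\Ent{\operatorname{Ent}}
\def\K{\mathcal K}
\def\Q{\mathcal Q}
\def\cR{\mathcal R}
\def\cS{\mathcal S}
\def\one{\mathbf 1}

\begin{document}
\title[The Sharp Quasi-neutral Threshold]{The Sharp Quasi-neutral Threshold for the Quantum Many-Body Derivation of the Isothermal Euler Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $N$ quantum ions with Coulomb repulsion, screened by Boltzmann electrons with Debye length $\sqrt\e$, in dimensions $d=1,2,3$. The isothermal Euler equations are derived as $\e,\hbar\to0$ under the condition $N\e^{d/2}\to\infty$. This limit was previously known for $d=1$ and $\e\gtrsim1/\log N$. No cutoff is used for $d\le2$. For $d=3$ only the ion--electron attraction is regularized, which is unavoidable. The condition is sharp in each dimension: if $N\e^{d/2}$ tends to a finite limit, however large, convergence fails for some smooth flow with factorized initial data. For $d=1$ we also derive the equations that take over at and beyond the threshold. The main tool is a Coulomb commutator estimate that involves the entropy of the electron density in place of its supremum.
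\end{abstract}
\maketitle

\section{Introduction}
This paper determines the range of parameters in which quantum ions, screened by thermalized electrons, move like an isothermal gas. For one normalized wave function on $\T^d=\mathbb R^d/\mathbb Z^d$, $d\le3$, the model is the \textit{Schr\"odinger--Poisson--Boltzmann system}
\begin{equation}\label{SPB}
i\hbar\partial_t\psi=-\tfrac{\hbar^2}{2}\Delta\psi+V\psi,\qquad -\e\Delta V=|\psi|^2-e^V,
\end{equation}
with $0<\e,\hbar\le1$. The expected limit as $\e+\hbar\to0$ is the isothermal Euler system
\begin{equation}\label{Euler}
\partial_t\rho+\dv(\rho u)=0,\qquad \partial_tu+u\cdot\nabla u+\nabla\log\rho=0 .
\end{equation}
Solutions of fluid equations are always defined on $[0,T]\times\T^d$, with $\rho>0$ and $\int\rho=1$, and $(\rho_0,u_0)$ denotes their initial value.

Ben-Porat, Chen and Yuan \cite{BCY} justified this limit with an error $\sqrt\e$ in the modulated energy. They also derived \eqref{Euler} from an $N$-body Hamiltonian, provided that
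\begin{equation}\label{old}
d=1\qquad\text{and}\qquad \frac{e^{1/\e}}{\e N^2}\to0 .
\end{equation}
Our main goal is to replace \eqref{old} by the optimal condition. We begin with the simpler 1-body problem, where a corrected energy gives the error $\e^2$. Write
\[
H(m|\rho)=\int\Big(m\log\frac m\rho-m+\rho\Big),\qquad \Ent(m)=\int m\log m .
\]

\begin{thm}\label{T1}
Let $(\rho,u)$ be a smooth solution of \eqref{Euler}. Let $\psi\in\mathrm{Lip}([0,T];H^2)$ solve \eqref{SPB}, as in {\rm\cite[Theorem 1.1]{BCY}}, and set
\[
\mathcal G=\tfrac12\|(i\hbar\nabla+u)\psi\|_2^2+\tfrac\e2\|\nabla V-\nabla\log\rho\|_2^2+H(e^V|\rho).
\]
Then $\mathcal G(t)\le C(\mathcal G(0)+\hbar^2+\e^2)$ on $[0,T]$, with $C=C(\rho,u,T)$.
\end{thm}

We turn to the $N$-body problem. The interparticle distance and the coupling parameter are
\[
\eta=N^{-1/d},\qquad \Gamma=\frac{\eta^2}{\e}=\frac1{\e N^{2/d}} .
\]
Thus $\Gamma\to0$ means that the number $N\e^{d/2}$ of ions in a Debye cell diverges. Let $g$ be the Green function, $-\Delta g=\delta_0-1$ with $\int g=0$, and put $\|\nu\|_{-1}^2=\iint g(x-y)\,\dd\nu\,\dd\nu$. Let $\chi_s=\one_{B_s}/|B_s|$ and $\chi_0=\delta_0$. Let $\Omega$ be the set of configurations $X=(x_1,\dots,x_N)$ of distinct points, and put $\mu_X=\frac1N\sum_j\delta_{x_j}$. For a probability density $m\in L^2$, define
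\begin{gather}
F(X,m)=\frac1{N^2}\sum_{i\ne j}g(x_i-x_j)-2\int(g\star\chi_r\star\mu_X)\,m+\|m\|_{-1}^2+c_N,\notag\\
U(X)=\min_m\Big\{\frac{F(X,m)}{2\e}+\Ent(m)\Big\}.\label{U}
\end{gather}
The constant $c_N$ equals $\frac{g(0)}N$, $\frac{\log N}{4\pi N}$, $0$ for $d=1,2,3$ respectively. It does not affect the dynamics. The minimizer is $m_X=e^V$, where
\begin{equation}\label{PB}
-\e\Delta V=\chi_r\star\mu_X-e^V .
\end{equation}
For the $N$-body problem we always assume $\sqrt\e,\eta\le\frac1{20}$, and:
\begin{itemize}
\item if $d=1$, then $r=0$;
\item if $d=2$, then $r=0$ and $\Gamma\le\Gamma_*$, an absolute constant in $(0,1]$ fixed in \S\ref{S3};
\item if $d=3$, then $0<r\le\eta$, and we put $\beta=1/(\e Nr)$.
\end{itemize}
For $d=2$ some bound on $\Gamma$ is needed to define the model, since $e^V\sim|x-x_j|^{-\Gamma/2\pi}$. For $d=3$ and $r=0$, the choice $m=\chi_\ell\star\mu_X$ with $\ell\to0$ would give $U\equiv-\infty$. The natural core radius is the Landau length $r=1/(\e N)=\Gamma\eta$, for which $\beta=1$. The repulsion between ions is never regularized.

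The dynamics is the von Neumann equation
\begin{equation}\label{vN}
i\hbar\partial_tR=[\mathscr H,R],\qquad \mathscr H=-\frac{\hbar^2}2\sum_{j=1}^N\Delta_{x_j}+NU(X),
\end{equation}
for a symmetric density operator $R$ on $L^2(\T^{dN})$ of finite energy (see \S\ref{S7}). For $d=1$ we have $F=\|\mu_X-m\|_{-1}^2$, and $\mathscr H$ is exactly the Hamiltonian of \cite{BCY}. Write $\langle f\rangle_t=\mathrm{tr}(fR(t))$ for a function $f(X)$. Let $\rho_{N:1}$ and $J_{N:1}$ be the density and current of the first marginal. The modulated energy, which for $d=1$ is that of \cite{BCY}, is
\[
\mathcal E(t)=\K(t)+\Big\langle\frac{F(X,m_X)}{2\e}+H(m_X|\rho(t))\Big\rangle_t,\qquad
\K(t)=\frac1{2N}\sum_j\mathrm{tr}\big((i\hbar\nabla_{x_j}+u(t,x_j))^2R(t)\big).
\]
With an absolute constant $C_0$ fixed in \S\ref{S3}, put
\[
\delta=0\quad(d=1),\qquad \delta=\Gamma\quad(d=2),\qquad \delta=\Gamma e^{C_0\beta}\quad(d=3).
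\]

\begin{thm}\label{T2}
Let $(\rho,u)$ be a smooth solution of \eqref{Euler}. There is $C=C(\rho,u,T)$ such that every finite-energy solution of \eqref{vN} satisfies, for $t\in[0,T]$,
\begin{equation}\label{main}
|\mathcal E(t)|+\K(t)+\big\langle W_1(\mu_X,\rho(t))^2+\|m_X-\rho(t)\|_1^2\big\rangle_t\le C\big(|\mathcal E(0)|+\hbar^2+\e+\delta\big),
\end{equation}
where $W_1$ is the Wasserstein distance. If $|\mathcal E(0)|+\hbar+\e+\delta\to0$, the left side tends to zero and
\begin{equation}\label{conv}
(\rho_{N:1},J_{N:1})(t)\rightharpoonup(\rho,\rho u)(t)\quad\text{as measures, for all }t\in[0,T].
\end{equation}
This last assertion remains true if $(\rho,u)$ is only $C^1$.
\end{thm}

For $d=1$ the estimate imposes no relation between $\e$ and $N$, and the error $\hbar^2+\e$ is optimal (Remark \ref{opt}). In \S\ref{S4} we construct factorized data with $\mathcal E(0)\to0$ whenever $\hbar+\e+\Gamma+\delta\to0$, also for flows with vorticity. The next result shows that $\Gamma\to0$ is necessary for the limit itself, and not only for the method.

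\begin{thm}\label{T3}
Let $N\to\infty$ and $\e,\hbar\to0$ along a sequence. If $d=3$, assume that $\beta$ is bounded. The following are equivalent.
\begin{enumerate}
\item[\rm(a)] $N\e^{d/2}\to\infty$.
\item[\rm(b)] For every $T$ and every smooth solution of \eqref{Euler} with $u_0=\nabla S_0$, the solution of \eqref{vN} issued from the wave function $(\sqrt{\rho_0}\,e^{iS_0/\hbar})^{\otimes N}$ satisfies \eqref{conv}.
\end{enumerate}
Moreover, if $d=3$ and $\Gamma\to\gamma\in(0,\infty)$, then {\rm(b)} fails for every choice of radii $0<r\le\eta$.
\end{thm}

In one dimension we can also describe the remaining regimes. For $0<\gamma<\infty$ define
\begin{equation}\label{pressure}
p_\gamma(\rho)=\rho\,\theta\cot\theta,\qquad\text{where }\ \theta\tan\theta=\frac{\gamma}{8\rho},\quad 0<\theta<\frac\pi2,
\end{equation}
and set $p_\infty=0$. Note that $p_\gamma(\rho)\to\rho$ as $\gamma\to0$. Put
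\[
h_\gamma(\rho)=1+\int_{-1/2}^{1/2}\log\Big(p_\gamma(\rho)+\frac{\gamma s^2}2\Big)\dd s,\qquad
D^\Gamma=U-\int h_\Gamma(\rho)\,\dd\mu_X+\int p_\Gamma(\rho)\,\dd x .
\]

\begin{thm}\label{T4}
Let $d=1$, $N\to\infty$, $\hbar\to0$ and $\Gamma\to\gamma\in(0,\infty]$. Let $(\rho,u)$ be a smooth solution of
\[
\partial_t\rho+\partial_x(\rho u)=0,\qquad\partial_t(\rho u)+\partial_x\big(\rho u^2+p_\gamma(\rho)\big)=0 .
\]
If $\rho_{N:1}(0)\rightharpoonup\rho_0$ and $\K(0)+\langle D^\Gamma\rangle_0\to0$, then $\sup_{[0,T]}\K\to0$ and \eqref{conv} holds. For $\gamma=\infty$ these hypotheses are met by the factorized data of \S{\rm\ref{S4}}. For $\gamma<\infty$ they are met by suitable bosonic states whenever $\hbar N\to0$.
\end{thm}

We do not identify the limit at the critical scaling for $d=2,3$, nor for factorized data when $d=1$ and $\gamma<\infty$.

\smallskip
We now describe the related literature and the origin of our tools. The modulated energy method is due to Brenier \cite{Br}. Han-Kwan \cite{HK} adapted it to massless electrons; see \cite{CKS} for a recent development. Serfaty's commutator estimate \cite{Se} made it applicable to point charges, and Golse--Paul \cite{GP} carried it over to quantum dynamics. For a fixed neutralizing background, the joint mean-field and quasi-neutral limit is incompressible. It was obtained by Han-Kwan--Iacobelli \cite{HI} and Rosenzweig \cite{Ro1,Ro2}. Rosenzweig--Serfaty \cite{RS1,RS2} reached the scaling $\Gamma\to0$ for that problem, and showed its optimality by a one-dimensional example. For Boltzmann electrons and $d\ge2$, the classical particle derivations of Griffin-Pickering--Iacobelli \cite{GI} and Griffin-Pickering \cite{Gr} treat general kinetic data, but smear the ions on scales much larger than $\eta$. Compressible Euler equations were derived from short-range pair interactions in \cite{CSWZ}.

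The errors in the estimates of \cite{Se,RS1} involve the supremum of the background density. Here that density is $m_X$. For $d=1$, bounding it is the source of the exponential in \eqref{old}, and for $d=2$ it is unbounded for every $X$. Proposition \ref{P} below needs only its entropy. The proof borrows the stress tensor and the smearing at nearest-neighbor distances from \cite{LS,Se}. It combines them with the Fefferman--de la Llave decomposition \cite{FL}, in the spirit of the exchange energy bound of \cite{LSY}. As a static formula, \eqref{pressure} is the classical Poisson--Boltzmann pressure between two charged plates \cite[\S1.6.1]{MAP}.

Section 2 contains the basic differential inequality and the proof of Theorem \ref{T1}. Theorem \ref{T2} is proved in Section 3, and initial data are constructed in Section 4. Sections 5 and 6 prove Theorems \ref{T3} and \ref{T4}. The construction of the dynamics is postponed to Section 7.

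\section{The 1-Body Semi-Classical Limit}
Consider $i\hbar\partial_t\Psi=-\frac{\hbar^2}2\Delta\Psi+\mathcal W\Psi$ on a torus of any dimension. Put $n=|\Psi|^2$ and $J=\hbar\,\mathrm{Im}(\overline\Psi\nabla\Psi)$. The balance laws for mass and momentum, tested against a $C^1$ function $\varphi$ and a vector field $v$, are
\begin{align}
\frac{\dd}{\dd t}\int n\varphi&=\int(n\partial_t\varphi+J\cdot\nabla\varphi),\label{mass}\\
\frac{\dd}{\dd t}\int J\cdot v&=\int\Big(J\cdot\partial_tv+\hbar^2\nabla v:\mathrm{Re}(\nabla\overline\Psi\otimes\nabla\Psi)+\frac{\hbar^2}4\nabla\dv v\cdot\nabla n-n\,v\cdot\nabla\mathcal W\Big).\label{mom}
\end{align}
In the setting of Theorem \ref{T1} they follow by integration by parts. For \eqref{vN} they are proved in Lemma \ref{dyn}.

\begin{lem}\label{basic}
Assume \eqref{mass}--\eqref{mom}. Let $h\in C^1$, $\Pi=(-i\hbar\nabla-v)\Psi$ and $\mathfrak r=\partial_tv+v\cdot\nabla v+\nabla h$. Then, with the operator norm on matrices,
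\begin{align*}
\frac{\dd}{\dd t}\int\big(\tfrac12n|v|^2-J\cdot v-nh\big)\le{}&(1+\|\nabla v\|_\infty)\|\Pi\|_2^2+\int n\big(\hbar^2|\nabla\dv v|^2+|\mathfrak r|^2\big)\\
&+\int n\,(v\cdot\nabla\mathcal W-\partial_th-v\cdot\nabla h).
\end{align*}
\end{lem}
\begin{proof}
We have $\hbar^2\mathrm{Re}(\nabla\overline\Psi\otimes\nabla\Psi)=\mathrm{Re}(\overline\Pi\otimes\Pi)+v\otimes J+J\otimes v-nv\otimes v$. Hence the derivative equals the last integral in the statement minus
\[
\int\Big((J-nv)\cdot\mathfrak r+\nabla v:\mathrm{Re}(\overline\Pi\otimes\Pi)+\frac{\hbar^2}4\nabla\dv v\cdot\nabla n\Big).
\]
Since $J-nv=\mathrm{Re}(\overline\Psi\Pi)$ and $\hbar\nabla n=-2\,\mathrm{Im}(\overline\Psi\Pi)$, Young's inequality concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $h=\log\rho$, so that $\partial_th+u\cdot\nabla h=-\dv u$. The total energy $\mathcal F=\frac{\hbar^2}2\|\nabla\psi\|_2^2+\frac\e2\|\nabla V\|_2^2+\int Ve^V$ is constant \cite[\S2]{BCY}. Since $n=e^V-\e\Delta V$,
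\[
\mathcal G=\mathcal F+\int\big(\tfrac12n|u|^2-J\cdot u-nh\big)+\tfrac\e2\|\nabla h\|_2^2 .
\]
Define
\[
\mathcal B(\varphi)=-\int\Delta\varphi\,(u\cdot\nabla\varphi+\dv u)=\int\nabla u:\big(\nabla\varphi\otimes\nabla\varphi-\tfrac12|\nabla\varphi|^2I\big)+\int\nabla\dv u\cdot\nabla\varphi .
\]
Then $\frac{\dd}{\dd t}\frac12\|\nabla h\|_2^2=-\mathcal B(h)$. Also $\int n(u\cdot\nabla V+\dv u)=\e\mathcal B(V)$, because $\int\dv(e^Vu)=0$. With $\xi=V-h$, Lemma \ref{basic} gives
\[
\mathcal G'\le C(\mathcal G+\hbar^2)+\e\big(\mathcal B(V)-\mathcal B(h)\big)\le C(\mathcal G+\hbar^2)+\e\int b\cdot\nabla\xi ,
\]
where $b$ is a smooth field depending only on $(\rho,u)$. Let $\xi_*=\max(\xi,-1)$. Then
\[
|\{\xi<-1\}|\le\|\xi_*\|_2^2\le C\int\rho\,(\xi e^\xi-e^\xi+1)\le C\mathcal G .
\]
Write $\nabla\xi=\nabla\xi_*+\one_{\xi<-1}\nabla\xi$ and integrate the first term by parts. This yields
\[
\e\Big|\int b\cdot\nabla\xi\Big|\le C\e\|\xi_*\|_2(1+\|\nabla\xi\|_2)\le C(\e^2+\mathcal G).
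\]
Gr\"onwall's inequality completes the proof.
\end{proof}

\section{The N-Body Problem}\label{S3}
Theorem \ref{T2} rests on the following static estimates. In the proposition and its proof, $c,C>0$ are absolute constants, and $\mu=\mu_X$, $m=m_X$, $F=F(X,m_X)$.

\begin{prop}\label{P}
There is a function $\Q\ge0$ on $\Omega$ with the following properties. For every $X\in\Omega$, every bounded positive probability density $\rho$ and every $C^1$ vector field $b$, writing $H=H(m|\rho)$,
\begin{gather}
\frac F{2\e}+H\ge c(\Q+H)-C\|\rho\|_\infty\delta,\label{P1}\\
W_1(\mu,m)^2\le C\e(\Q+\delta),\label{P2}\\
\Big|\sum_jb(x_j)\cdot\nabla_{x_j}U+\int m\dv b\Big|\le C\|\nabla b\|_\infty\|\rho\|_\infty(\Q+H+\delta).\label{P3}
\end{gather}
\end{prop}

\begin{proof}
We may assume $\|\nabla b\|_\infty\le1$. By Lemma \ref{ell}, $U\in C^1(\Omega)$ and
\begin{equation}\label{force}
\nabla_{x_j}U=\frac1{\e N}\Big(\frac1N\sum_{i\ne j}\nabla g(x_j-x_i)-(\nabla g\star\chi_r\star m)(x_j)\Big).
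\end{equation}
Introduce the stress tensor $\sigma=\e(\nabla V\otimes\nabla V-\frac12|\nabla V|^2I)-mI$.

For $d=1$, take $\Q=\e\|V'\|_2^2=F/\e$. Then \eqref{P1} is clear, and $W_1(\mu,m)\le\e\|V'\|_1$ gives \eqref{P2}. The function $\sigma$ is constant between ions. By \eqref{force} it jumps by $-\partial_{x_j}U$ at $x_j$. Thus
\begin{equation}\label{stress1}
\sum_jb(x_j)\partial_{x_j}U=\int b'\Big(\frac\e2|V'|^2-m\Big),
\end{equation}
which gives \eqref{P3}. For $d=2,3$ we proceed in six steps.

\smallskip
\textbf{1}. \textit{Notation.} Let $r_i=\frac14\min(\eta,\min_{j\ne i}|x_i-x_j|)$. Call $i$ \emph{good} if $r_i\ge r$ and \emph{bad} otherwise, and let $n_b$ be the number of bad indices. For $d=2$ all indices are good. With $M\ge1$ to be chosen, set
\begin{align*}
Z&=\frac1{\e N^2}\sum_i\log\frac\eta{r_i},&\cR&=\Gamma\Big(1+\int m\log_+m\Big)&&(d=2),\\
Z&=\frac1{\e N^2}\sum_i\frac1{r_i},&\cR&=M\Gamma+\beta\int(m-M)_+&&(d=3).
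\end{align*}
Let $A_s=\bigcup_iB(x_i,s)$. If each $m_s$ is an average of translates of $m$, and $0<\theta\le1$, then
\begin{equation}\label{cross}
\frac1{\e N}\int_{\theta r}^\eta s^{1-d}\int_{A_s}m_s\,\dd x\,\dd s\le\frac C\theta\,\cR .
\end{equation}
Indeed, Jensen's inequality gives $\int_{A_s}m_s\le C\lambda Ns^d+\int(m-\lambda)_+$ for every $\lambda>0$. It suffices to take $\lambda=\eta/s$ if $d=2$ and $\lambda=M$ if $d=3$, and to integrate in $s$.

\smallskip
\textbf{2}. \textit{Control of close pairs.} We prove that
\begin{equation}\label{pairs}
F/\e\ge cZ-C\cR .
\end{equation}
We have $|\widehat{\chi_1}(\xi)|^2\le C|\xi|^{-d-1}$. By scaling, there is $\kappa_d>0$ with $\kappa_d\int_0^\infty\widehat{\chi_s}(k)^2s\,\dd s=(2\pi|k|)^{-2}$ for $k\neq0$. Therefore
\[
g=\kappa_d\int_0^\eta(\chi_s\star\chi_s-1)\,s\,\dd s+g_\eta,\qquad 0\le\widehat{g_\eta}(k)\le\frac{\min(1,C(\eta|k|)^{1-d})}{4\pi^2|k|^2},\qquad\widehat{g_\eta}(0)=0 .
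\]
Summing over $k$ gives $g_\eta(0)/N\le c_N+C\eta^2$. With $\bar m=\chi_r\star m$,
\[
F=\iint_{x\ne y}g(x-y)\,\dd(\mu-\bar m)^{\otimes2}+c_N+\|m\|_{-1}^2-\|\bar m\|_{-1}^2 .
\]
In the double integral, $g_\eta$ contributes at least $-g_\eta(0)/N$. The negative constant contributes a nonnegative amount, since $\iint_{x\neq y}\dd(\mu-\bar m)^{\otimes2}=-1/N$. Moreover $1-\widehat{\chi_1}^2\ge c|\xi|^2\widehat{\chi_1}^2$, so the last difference is at least $cr^2(\|\bar m\|_2^2-1)$. Writing $n=N\mu(B(z,s))$ and $a=N\bar m(B(z,s))$, we obtain
\[
F\ge\frac{\kappa_d}{N^2}\int_0^\eta\frac{s}{|B_s|^2}\int\big[(n-a)^2-n\big]\dd z\,\dd s+cr^2\|\bar m\|_2^2-C\eta^2 .
\]
For an integer $n\ge0$ and a real $a\ge0$,
\[
(n-a)^2-n\ge n\one_{n\ge2}-4a\one_{n\ge1}.
\]
This is clear for $n\le1$, and follows from $(n-a)^2\ge4(n-a)-4$ for $n\ge2$. If $4r_i<s<\eta$, another ion lies within distance $s$ of $x_i$, so $n\ge2$ on a fixed fraction of $B(x_i,s)$. Hence $\int n\one_{n\ge2}\,\dd z\ge c|B_s|\,\#\{i:4r_i<s\}$. Integrating in $s$,
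\begin{equation}\label{pre}
\frac F\e\ge cZ+c\frac{r^2}\e\|\bar m\|_2^2-C\Gamma-\frac C{\e N}\int_0^\eta s^{1-d}\int_{A_s}\chi_s\star\bar m\,\dd z\,\dd s .
\end{equation}
For $d=2$, \eqref{cross} now gives \eqref{pairs}.

For $d=3$, use \eqref{cross} on $s>\theta r$, with $\theta\le\frac12$. Let $s<\theta r$. The ball $B(x_i,s)$ contributes at most $(s/r)^3m(B(x_i,2r))$ to the inner integral. For good $i$, the balls $B(x_i,2r)$ are disjoint. So the good balls contribute to the last term of \eqref{pre} at most
\[
C\beta\Big(MNr^3+\int(m-M)_+\Big)\le C\cR,
\]
where we used $\beta Nr^3=r^2/\e\le\Gamma$. By Cauchy--Schwarz, the bad balls contribute at most
\[
\frac C{\e N}\int_0^{\theta r}s^{-2}(n_bs^3)^{1/2}\|\bar m\|_2\,\dd s\le C\sqrt\theta\Big(\frac{r^2}\e\|\bar m\|_2^2+\frac{n_b}{\e N^2r}\Big).
\]
Since $n_b/(\e N^2r)\le Z$, this is absorbed in \eqref{pre} when $\theta$ is a small absolute constant. This proves \eqref{pairs}.

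\smallskip
\textbf{3}. \textit{Control of the smeared field.} Let $G$ be the fundamental solution of $-\Delta$ on $\mathbb R^d$. Let $\nu$ be a radial probability measure supported in $\overline{B_s}$, $s<\frac12$. By Newton's theorem, $G-G\star\nu$ is nonnegative and supported in $\overline{B_s}$. Its integral is $O(s^2)$. Comparing Laplacians and means on the torus gives
\begin{equation}\label{Newton}
g-g\star\nu=(G-G\star\nu)-\int(G-G\star\nu).
\end{equation}
Set $s_i=\max(r,r_i)$, $f_i=G\star(\chi_r-\chi_{s_i})$, and
\[
\tilde\mu=\frac1N\sum_i\chi_{s_i}(\cdot-x_i),\qquad\tilde V=V-\frac1{\e N}\sum_if_i(\cdot-x_i),
\]
so that $-\e\Delta\tilde V=\tilde\mu-m$. For bad $i$, $f_i=0$. For good $i$, $f_i$ vanishes outside $B_{r_i}$, and inside this ball
\[
0\le f_i(x)\le C\int_{\max(|x|,r)}^\eta s^{1-d}\,\dd s,\qquad|\nabla f_i(x)|\le C|x|^{1-d}.
\]
The balls $B(x_i,r_i)$ are disjoint, so \eqref{cross} gives $\frac1{\e N}\sum_i\int f_i(\cdot-x_i)\,m\le C\cR$.

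Let $w=G-G\star\chi_r\star\chi_r\ge0$, which vanishes if $d=2$. Define
\[
\cS=\frac1{\e N^2}\sum_{i\ne j}w(x_i-x_j),\qquad\Q=\e\|\nabla\tilde V\|_2^2+\cS+Z .
\]
For $i\ne j$ we have $(G-G\star\chi_{s_i}\star\chi_{s_j})(x_i-x_j)=w(x_i-x_j)$. Indeed, this is trivial if both indices are bad. Otherwise $|x_i-x_j|\ge4\max(s_i,s_j)$ and both sides vanish. Expanding $\e^2\|\nabla\tilde V\|_2^2=\|\tilde\mu-m\|_{-1}^2$ and using \eqref{Newton}, we find
\[
\e^2\|\nabla\tilde V\|_2^2=F-\e\cS-c_N+\frac1{N^2}\sum_i(g\star\chi_{s_i}\star\chi_{s_i})(0)+\frac2N\sum_i\int f_i(\cdot-x_i)\,m+O(\eta^2).
\]
The self-energy $(g\star\chi_s\star\chi_s)(0)$ is at most $\frac1{2\pi}\log\frac1s+C$ for $d=2$, and at most $C/s$ for $d=3$. So the term containing the self-energies is at most $c_N+C\e Z$. Thus $\Q\le F/\e+CZ+C\cR$, and \eqref{pairs} yields
\begin{equation}\label{coerc}
\frac F{2\e}\ge c\Q-C_1\cR
\end{equation}
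with an absolute constant $C_1\ge1$.

\smallskip
\textbf{4}. \textit{Proof of \eqref{P1} and \eqref{P2}.} For $d=2$, we have $\int m\log_+m\le H+\log\|\rho\|_\infty+1$. So \eqref{coerc} gives \eqref{P1} with $\Gamma_*=1/(2C_1)$. Next, for $L\ge1$, the integrand of $H$ is at least $Lm$ wherever $m>e^{L+1}\|\rho\|_\infty$. Hence
\begin{equation}\label{tail}
\int\big(m-e^{L+1}\|\rho\|_\infty\big)_+\le H/L .
\end{equation}
For $d=3$, take $L=1+2C_1\beta$ and $M=e^{L+1}\|\rho\|_\infty$. This gives \eqref{P1} with $C_0=2C_1$. Finally, \eqref{P2} follows from $W_1(\mu,\tilde\mu)\le\eta=\sqrt{\e\Gamma}$ and $W_1(\tilde\mu,m)\le\e\|\nabla\tilde V\|_1\le\sqrt{\e\Q}$.

\smallskip
\textbf{5}. \textit{Freezing the vector field.} Fix $\zeta\in C_c^\infty(B_2;[0,1])$ with $\zeta=1$ on $B_1$, and put
\[
\tilde b(x)=b(x)+\sum_{i\text{ good}}\zeta\Big(\frac{x-x_i}{r_i}\Big)\big(b(x_i)-b(x)\big).
\]
The balls $B(x_i,2r_i)$ with $i$ good are disjoint, and they do not meet $B(x_j,r)$ for bad $j$. In particular $\|\nabla\tilde b\|_\infty\le C$ and $|\tilde b-b|\le\eta$. Also $\nabla\tilde b=0$ wherever $\nabla V\ne\nabla\tilde V$, so
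\[
\Big|\int\nabla\tilde b:\sigma+\int m\dv\tilde b\Big|\le C\Q .
\]
Let $M_0=e^2\|\rho\|_\infty$ and split $m=(m-M_0)_++\min(m,M_0)$. Use \eqref{tail} on the first part. Integrate the second by parts, noting that $|\nabla\min(e^V,M_0)|\le M_0|\nabla V|$. We get
\[
\Big|\int m\dv(\tilde b-b)\Big|\le CH+M_0\eta\|\nabla V\|_1\le CH+M_0\eta\Big(\|\nabla\tilde V\|_2+\frac{C\eta}\e\Big)\le CH+CM_0(\Q+\Gamma).
\]
Thus \eqref{P3} follows once we show that
\begin{equation}\label{last}
\Big|\sum_jb(x_j)\cdot\nabla_{x_j}U-\int\nabla\tilde b:\sigma\Big|\le C\Q .
\end{equation}

\smallskip
\textbf{6}. \textit{Proof of \eqref{last}.} Let $d=2$. Away from the ions, $\dv\sigma=0$. By Lemma \ref{ell} and \eqref{force}, as $x\to x_j$,
\[
\nabla V=-\frac\Gamma{2\pi}\frac{x-x_j}{|x-x_j|^2}+N\nabla_{x_j}U+o(1),\qquad m=o(|x-x_j|^{-1}).
\]
Consider the flux of $\sigma$ out of $B(x_j,s)$. The part quadratic in the singular term vanishes by symmetry. The cross terms tend to $-\nabla_{x_j}U$ as $s\to0$, and the remaining terms tend to zero. Since $\tilde b=b(x_j)$ near $x_j$, the left side of \eqref{last} is zero.

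Let $d=3$. Now $\dv\sigma=-(\chi_r\star\mu)\nabla V$, and \eqref{force} reads
\[
\nabla_{x_j}U=\frac1N(\chi_r\star\nabla V)(x_j)+\frac1{\e N^2}\sum_{i\ne j}\nabla w(x_j-x_i).
\]
On $B(x_j,r)$ we have $\tilde b=b(x_j)$ if $j$ is good, while $\tilde b=b$ and $V=\tilde V$ if $j$ is bad. Put $\nu_b=\frac1N\sum_{j\text{ bad}}\chi_r(\cdot-x_j)$. The left side of \eqref{last} is then at most
\[
r\int\nu_b|\nabla\tilde V|+\frac1{\e N^2}\sum_{i\ne j}|x_i-x_j||\nabla w(x_i-x_j)|\le\e\|\nabla\tilde V\|_2^2+C\cS+\frac{C\mathcal N}{\e N^2r}.
\]
Here $\mathcal N$ counts the ordered pairs of bad indices, possibly equal, with $|x_i-x_j|\le2r$. We used $\|\nu_b\|_2^2\le C\mathcal N/(N^2r^3)$ and $|x||\nabla w|\le C(w+r^{-1}\one_{|x|\le2r})$, and the fact that two ions within distance $2r$ are both bad.

Tile $\T^3$ by equal cubes $Q$ of diameter between $r/8$ and $r/4$, and let $n_Q$ be the number of ions in $Q$. We have $G\star\chi_r\star\chi_r\le\frac3{8\pi r}$, so $w\ge c/r$ on $\overline{B_{r/4}}$. Therefore
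\begin{equation}\label{cubes}
\cS\ge\frac c{\e N^2r}\sum_Qn_Q(n_Q-1).
\end{equation}
If $n_Q'$ counts only the bad ions, then $\mathcal N\le C\sum_Q(n'_Q)^2\le C\sum_Qn_Q(n_Q-1)+Cn_b$. Hence $\mathcal N/(\e N^2r)\le C(\cS+Z)$, which proves \eqref{last}.
\end{proof}

We next record the $N$-body form of Lemma \ref{basic}. For $C^1$ functions $h(t,x)$ and $k(t)$, let
\[
D(t,X)=U(X)-\int h(t)\,\dd\mu_X+k(t),\qquad\mathcal L=\partial_t+\sum_ju(t,x_j)\cdot\nabla_{x_j}.
\]
Apply the lemma with $\mathcal W=NU$, $v=(u(x_1),\dots,u(x_N))$ and the function $\sum_jh(x_j)$. Divide by $N$, add the conserved energy per particle, and average over the spectral decomposition of $R(0)$. This gives, in time-integrated form,
\begin{equation}\label{Nbody}
\frac{\dd}{\dd t}\big(\K+\langle D\rangle\big)\le2(1+\|\nabla u\|_\infty)\K+\hbar^2\|\nabla\dv u\|_\infty^2+\|\partial_tu+u\cdot\nabla u+\nabla h\|_\infty^2+\langle\mathcal LD\rangle .
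\end{equation}
The formulas for $J-nv$ and $\hbar\nabla n$ in the proof of the lemma also give
\begin{equation}\label{current}
\|J_{N:1}-\rho_{N:1}u\|_1^2\le2\K,\qquad\hbar^2\|\nabla\rho_{N:1}\|_1^2\le8\K .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T2}]
Take $h=\log\rho$ and $k=0$, and put $\mathcal M=\frac F{2\e}+H$. Then $D=\mathcal M-\int h\,\dd(\mu-m)$. Let $c$ be the constant in \eqref{P1}. By \eqref{P2} and \eqref{P1},
\begin{equation}\label{equiv}
|D-\mathcal M|\le\tfrac c2\Q+C(\e+\delta)\le\tfrac12\mathcal M+C(\e+\delta).
\end{equation}
Hence, for $C_2$ large,
\[
Y:=\K+\langle D\rangle+C_2(\e+\delta)\ge\K+\tfrac c2\langle\Q+H\rangle .
\]
The continuity equation gives
\[
\mathcal LD=\Big(\sum_ju(x_j)\cdot\nabla_{x_j}U+\int m\dv u\Big)+\int\dv u\,\dd(\mu-m).
\]
Estimate the first term by \eqref{P3} and the second by \eqref{P2}. Then \eqref{Nbody} becomes
\begin{equation}\label{Gron}
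Y'\le C(Y+\delta)+C(\hbar^2+\e)\|\nabla\dv u\|_\infty^2,
\end{equation}
where $C$ depends only on $\|\nabla u\|_\infty$ and $\|\rho\|_\infty$. Gr\"onwall's inequality, \eqref{equiv}, \eqref{P2} and Pinsker's inequality $\|m-\rho\|_1^2\le2H$ yield \eqref{main}. Together with \eqref{current}, this gives \eqref{conv}.

If $(\rho,u)$ is only $C^1$, replace $u$ by a spatial mollification $u^\tau$ and keep $h=\log\rho$. The residuals $\partial_tu^\tau+u^\tau\cdot\nabla u^\tau+\nabla h$ and $\partial_th+u^\tau\cdot\nabla h+\dv u^\tau$ tend to zero uniformly as $\tau\to0$. They add a term $o_\tau(1)$ to \eqref{Gron}, in which $C$ is independent of $\tau$. Also $\sqrt{\K}$ changes by at most $\|u-u^\tau\|_\infty$. Pass to the limit with $\tau$ fixed, and then let $\tau\to0$.
\end{proof}

\section{Well-Prepared Initial Data}\label{S4}
Let $\rho_0>0$ and $u_0$ be $C^1$. We take $R(0)=R_1^{\otimes N}$, where $R_1$ has density $\rho_0$. If $u_0=\nabla S_0$, let $R_1$ be the projection onto $\sqrt{\rho_0}e^{iS_0/\hbar}$. Then $\K(0)=\frac{\hbar^2}2\|\nabla\sqrt{\rho_0}\|_2^2$. For general $u_0$, fix $\zeta\in C_c^\infty(B_{1/4})$ with $\|\zeta\|_2=1$, and let
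\[
R_1=\int_{\T^d}|\psi_q\rangle\langle\psi_q|\,\dd q,\qquad\psi_q(x)=\sqrt{\rho_0(x)}\,\hbar^{-d/4}\zeta\Big(\frac{x-q}{\sqrt\hbar}\Big)e^{iu_0(q)\cdot(x-q)/\hbar}.
\]
Differentiating $\psi_q$ gives $\K(0)\le C\hbar$. In both cases the positions are independent with law $\rho_0$.

\begin{lem}\label{trial}
Let $0<\ell\le\frac1{20}$ and $m^\ell=\chi_\ell\star\mu_X$. With absolute constants,
\begin{gather*}
\langle\Ent(m^\ell)\rangle_0\le\log\Big(\|\rho_0\|_\infty+\frac1{N|B_\ell|}\Big),\\
\Big\langle\frac{F(X,m^\ell)}{2\e}\Big\rangle_0\le E_d+\frac C\e\big(\ell^4\|\nabla\rho_0\|_2^2+r^2\|\rho_0\|_2^2\big),
\end{gather*}
where $E_1=\frac{C\ell}{\e N}$, $E_2=\frac\Gamma{8\pi}(\log(N\ell^2)+C)$ and $E_3=\frac C{\e N\ell}$. In particular, $R(0)$ has finite energy.
\end{lem}
\begin{proof}
The variable $m^\ell(x)$ has mean $\chi_\ell\star\rho_0(x)$ and variance at most $\chi_\ell\star\rho_0(x)/(N|B_\ell|)$. The first bound follows, because Jensen's inequality gives $\langle\Ent(m^\ell)\rangle_0\le\log\langle\|m^\ell\|_2^2\rangle_0$.

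The terms $i\ne j$ in $F(X,m^\ell)$ have the kernel $g-2g\star\chi_r\star\chi_\ell+g\star\chi_\ell\star\chi_\ell$. Its Fourier coefficients are
\[
\frac{(1-\widehat{\chi_\ell})^2+2\widehat{\chi_\ell}(1-\widehat{\chi_r})}{4\pi^2|k|^2}=O(\ell^4|k|^2+r^2),
\]
which gives the last term of the second bound. The remaining terms equal
\[
c_N+\frac1N\big(g\star\chi_\ell\star\chi_\ell-2g\star\chi_r\star\chi_\ell\big)(0).
\]
This is $O(\ell/N)$ for $d=1$, $c_N+\frac1N(\frac1{2\pi}\log\ell+O(1))$ for $d=2$, and $O(1/(N\ell))$ for $d=3$.
\end{proof}

\begin{lem}\label{data}
If $\Gamma\le\frac12$, then $|\mathcal E(0)|\le\K(0)+C(\rho_0)(\e+\delta+\delta')$, where $\delta'=\Gamma^{1/2}$, $\Gamma\log\frac1\Gamma$, $\Gamma$ for $d=1,2,3$ respectively. If $\rho_0\equiv1$, the term $\e$ can be omitted.
\end{lem}
\begin{proof}
Take $\ell=\sqrt\e$, so that $1/(N\ell^d)=\Gamma^{d/2}$. By \eqref{U}, the function $D=U-\int\log\rho_0\,\dd\mu_X$ satisfies
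\[
\langle D\rangle_0\le\Big\langle\frac{F(X,m^\ell)}{2\e}+H(m^\ell|\rho_0)\Big\rangle_0+\int\log\rho_0\,(\chi_\ell\star\rho_0-\rho_0).
\]
By Plancherel's theorem, the last integral is at most $C\ell^2\|\nabla\rho_0\|_2\|\nabla\log\rho_0\|_2$. Moreover,
\[
\langle H(m^\ell|\rho_0)\rangle_0\le C\langle\|m^\ell-\rho_0\|_2^2\rangle_0\le C\big(\ell^2\|\nabla\rho_0\|_2^2+\Gamma^{d/2}\big).
\]
Now use Lemma \ref{trial}, \eqref{equiv} and \eqref{P1}. If $\rho_0\equiv1$, then $D=\mathcal M$ and all gradient terms vanish.
\end{proof}

\begin{rem}\label{opt}\rm
The error $\hbar^2+\e$ in \eqref{main} is optimal. Let $d=1$, $\rho_0\equiv1$ and $u_0=S_0'\not\equiv0$, and fix $t$ with $\rho(t)\not\equiv1$. Let $\e,\hbar\to0$, with $N$ so large that $\mathcal E(0)\le C\Gamma^{1/2}=o(\min(\hbar^2,\e))$. By \eqref{main}, $\rho_{N:1}(t)$ and $e^V$ approach the nonconstant function $\rho(t)$. So $\|\partial_x\rho_{N:1}(t)\|_1$ and $\langle\|V'\|_2^2\rangle_t$ are bounded below, and \eqref{current} gives $\mathcal E(t)\ge c(\hbar^2+\e)$. The term $\hbar^2$ is absent from the bounds in the arXiv version of \cite{BCY}. Adding it does not affect the convergence statements there.
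\end{rem}

\section{Failure at the Critical Scaling}
The obstruction is energetic: at the critical scaling, the particles lack the energy to follow certain Euler flows. We first construct these flows.

\begin{lem}\label{flow}
For every $\Lambda\ge2$ there is a smooth solution of \eqref{Euler} on some interval $[0,T]$, with $u(t)$ a gradient for all $t$, such that $\rho(0)\equiv1$ and $\rho^*=\rho(T)$ satisfies
\[
\max\rho^*<\Lambda,\qquad\Ent(\rho^*)>\log\Lambda-\frac1\Lambda,\qquad\int_E\rho^*>\frac12
\]
for some slab $E$ of width $1/\Lambda$.
\end{lem}
\begin{proof}
It suffices to treat $d=1$. Smoothing a step function gives a smooth positive probability density $\bar\rho$ with these three properties. Let $y\mapsto y+v_0(y)$ be an increasing diffeomorphism that pushes Lebesgue measure to $\bar\rho$. After translating $\bar\rho$, we may assume $\int v_0=0$. Since $1+tv_0'>0$ for $0\le t\le1$, Burgers' equation has a smooth solution $v^0$ on $[0,1]$ with datum $v_0$. Its flow carries $1$ to $\bar\rho$.

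For small $\kappa>0$, consider the symmetric hyperbolic system
\[
a_t+va_x+\kappa v_x=0,\qquad v_t+vv_x+\kappa a_x=0,\qquad(a,v)|_{t=0}=(0,v_0).
\]
The pair $(0,v^0)$ solves it up to a smooth error of size $O(\kappa)$. The standard energy estimate \cite[Chapter 2]{Ma} for $z=\|(a,v-v^0)\|_{H^3}$ reads $z'\le C(z+z^2+\kappa)$. So, for small $\kappa$, the solution is smooth on $[0,1]$ and $z=O(\kappa)$. The function $\varrho=e^{a/\kappa}$ solves the continuity equation with velocity $v$. Hence $\varrho(1)\to\bar\rho$ uniformly as $\kappa\to0$. Also $\int v\,\dd x=0$ at all times. For small $\kappa$, take $T=\kappa$ and $(\rho,u)(t)=(\varrho,v/\kappa)(t/\kappa)$.
\end{proof}

We call this solution the \emph{compression}. Its time reversal $(\rho,-u)(T-t)$ is the \emph{expansion}.

\begin{proof}[Proof of Theorem \ref{T3}]
Theorem \ref{T2} and Lemma \ref{data} show that (a) implies (b). If (a) fails, pass to a subsequence with $\Gamma\to\gamma\in(0,\infty]$. Since $\Gamma\le\Gamma_*$ for $d=2$ and $\Gamma\le\beta$ for $d=3$, the case $\gamma=\infty$ occurs only for $d=1$. In that case take $u_0=0$ and $\rho_0$ nonconstant. Theorem \ref{T4}, whose proof is independent of this section, gives the stationary limit $(\rho_0,0)$, so (b) fails.

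It remains to rule out (b) when $0<\gamma<\infty$. We do this in four steps, with no assumption on $\beta$. Suppose that (b) holds.

\smallskip
\textbf{1}. \textit{Two inequalities.} The initial kinetic energy per particle tends to $\frac12\int\rho_0|u_0|^2$. Since $\K(T)\ge0$, \eqref{conv} shows that its lower limit at time $T$ is at least $\frac12\int\rho|u|^2(T)$. The quantum energy is conserved, and so is $\frac12\int\rho|u|^2+\Ent(\rho)$. Therefore
\begin{equation}\label{obs}
\liminf\big(\langle U\rangle_0-\langle U\rangle_T\big)\ge\Ent(\rho_0)-\Ent(\rho(T)).
\end{equation}
The right side exceeds $\log\Lambda-1/\Lambda$ for the expansion, and $-\log\Lambda$ for the compression.

Next, let $\nu$ be a probability measure, $m$ a probability density and $\varphi$ a Lipschitz function. The Cauchy--Schwarz and Jensen inequalities give
\begin{equation}\label{dual}
\frac{\|\nu-m\|_{-1}^2}{2\e}+\Ent(m)\ge\int\varphi\,\dd\nu-\frac\e2\|\nabla\varphi\|_2^2-\log\int e^\varphi .
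\end{equation}
Below, $d_X(x)=\min_i|x-x_i|$.

\smallskip
\textbf{2}. \textit{The case $d=1$.} Take $\varphi=\theta(1-2Nd_X)_+$ with $0<\theta\le1$. Then $\int e^\varphi\le1+\theta/2+\theta^2$, and \eqref{dual} gives $U\ge\theta/2-(1+2/\Gamma)\theta^2$. Thus $\inf U\ge c_\gamma>0$ for large $N$. For the expansion, Lemma \ref{trial} with $\ell=1/(N\sqrt\Lambda)$ gives
\[
\langle U\rangle_0\le\log\Lambda+C(1+\gamma)\Lambda^{-1/2}+o(1).
\]
This contradicts \eqref{obs} for large $\Lambda$.

\smallskip
\textbf{3}. \textit{The case $d=2$.} By \eqref{P1} with $\rho\equiv1$, we have $U\ge-C$. For the expansion, Lemma \ref{trial} with $\ell=(N\Lambda)^{-1/2}$ gives
\[
\langle U\rangle_0\le\Big(1-\frac\gamma{8\pi}\Big)\log\Lambda+C+o(1).
\]
Again \eqref{obs} fails for large $\Lambda$.

\smallskip
\textbf{4}. \textit{The case $d=3$.} By \eqref{Newton}, $U=U_0+\frac12\cS$ up to a constant independent of $X$. Here $U_0$ is the minimum over $m$ of the left side of \eqref{dual} with $\nu=\chi_r\star\mu_X$. Put $L=-\log(Nr^3)\ge0$, so that $\beta=\Gamma e^{L/3}$ and $r^2/\e=\Gamma e^{-2L/3}$. The test function $\varphi=L\min(1,(2-d_X/r)_+)$ gives
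\[
U_0\ge L-CL^2/\beta-C\ge L-C_\gamma .
\]
The choice $m=\nu$, Lemma \ref{trial} and $\|w\|_1\le Cr^2$ give
\[
\langle U_0\rangle_0\le\log(\|\rho_0\|_\infty+e^L),\qquad\langle\cS\rangle_0\le C\|\rho_0\|_\infty r^2/\e .
\]
Consequently,
\begin{equation}\label{3d}
\langle U\rangle_0-\langle U\rangle_T\le C_\gamma\big(1+\|\rho_0\|_\infty e^{-2L/3}\big)-\tfrac12\langle\cS\rangle_T .
\end{equation}
If $L\to\infty$ along a subsequence, this contradicts \eqref{obs} for the expansion with large $\Lambda$.

If $L$ is bounded, use the compression, for which $\rho_0\equiv1$. For large $N$, at most $C/(\Lambda r^3)$ of the cubes in \eqref{cubes} meet $E$. By Cauchy--Schwarz,
\[
\cS\ge c\Lambda\frac{r^2}\e\mu_X(E)^2-C\beta .
\]
By \eqref{conv} and Jensen's inequality, $\liminf\langle\mu_X(E)^2\rangle_T\ge\frac14$. So the right side of \eqref{3d} has upper limit at most $C'-c'\Lambda$, where $c',C'>0$ are independent of $\Lambda$. For large $\Lambda$ this is less than $-\log\Lambda$, contradicting \eqref{obs}.
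\end{proof}

\section{The 1-D Critical and Pressureless Limits}
Evaluating the integral below shows that \eqref{pressure} is equivalent to
\begin{equation}\label{vol}
\frac1\rho=\int_{-1/2}^{1/2}\frac{\dd s}{p_\Gamma(\rho)+\Gamma s^2/2}.
\end{equation}
In particular $p_\Gamma'>0$ and $h_\Gamma'=p_\Gamma'/\rho$. Also $p_\Gamma=8\rho^2\theta^2/\Gamma$, where $\theta$ decreases with $\rho$. Thus
\begin{equation}\label{pb}
p_\Gamma\le\min(\rho,\,2\pi^2\rho^2/\Gamma),\qquad0<\rho p_\Gamma'\le2p_\Gamma .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T4}]
Write $p=p_\Gamma(\rho(t,x))$, $p'=p'_\Gamma(\rho(t,x))$ and $D=D^\Gamma$. Constants may depend on $(\rho,u,\gamma)$, and $N$ is large. There are six steps.

\smallskip
\textbf{1}. \textit{Coercivity.} Order the ions cyclically and let $I_i=(x_i,x_{i+1})$. The rescaled field $y=\e NV'$ satisfies $y'=N(m-\mu_X)$. Define $y_i$ by $y(x_i\pm)=y_i\mp\frac12$. The function $P=m-\Gamma y^2/2$ takes a constant value $P_i$ on $I_i$. Set
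\[
a(x,s)=p(x)+\frac{\Gamma s^2}2,\qquad a=a(x,y(x)),\qquad\Phi=m\log\frac ma-m+a\ge0 .
\]
Then $P-p=m-a$, and
\[
U+\int p=\int(m\log m+a)=\int\Phi+\int m(1+\log a).
\]
Let $A(x,s)=\int_0^s(1+\log a(x,s'))\,\dd s'$. By \eqref{pb}, $|\partial_xA|\le C|\partial_xp|/\sqrt{p\Gamma}\le C$. Integrate the derivative of $A(x,y(x))$ around the circle, including its jumps. This gives
\[
D=\int\Phi+\frac1N\sum_i\big(\lambda(x_i,y_i)-\lambda(x_i,0)\big)+O(N^{-1}),\qquad\lambda(x,z)=\int_{z-1/2}^{z+1/2}\log a(x,s)\,\dd s .
\]
The function $\lambda$ is even in $z$ and increasing in $|z|$. For $0\le z\le1$ we have $\partial_z\lambda=\log(1+\Gamma z/a(x,z-\frac12))\ge cz$. Let $\bar y_i$ be the projection of $y_i$ onto $[-\frac14,\frac14]$. We conclude that
\begin{equation}\label{D0}
D\ge cD_0-\frac CN,\qquad D_0:=\int\Phi+\frac1N\sum_i\bar y_i^2 .
\end{equation}

\smallskip
\textbf{2}. \textit{The flux.} By \eqref{stress1} and the continuity equation,
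\[
\mathcal LD=\sum_iT_i,\qquad T_i=\frac1N(u_xp')(x_i)-\int_{I_i}u_x(\rho p'+P-p).
\]
Call the gap $I_i$ \emph{regular} if $|y_i|,|y_{i+1}|\le\frac14$. At most $CND_0$ gaps are not regular. Let $\mathcal I$ be any set of indices containing all of these. We have $N\int_{I_i}m=1+y_{i+1}-y_i$. The increments of $y_i$ and of $\bar y_i$ both sum to zero, and they agree outside $\mathcal I$. Hence $\sum_{\mathcal I}\int_{I_i}m\le2|\mathcal I|/N$. Since $\rho p'\le2a$ and $a\le C(\Phi+m)$, it follows that
\begin{equation}\label{exc}
\sum_{i\in\mathcal I}|T_i|\le C\big(D_0+|\mathcal I|/N\big).
\end{equation}
On a regular gap $y$ passes through zero, so $P_i>0$. Since $\dd y=Nm\,\dd x$,
\begin{equation}\label{gap}
\ell_i:=N|I_i|=\int_{y_i-1/2}^{y_{i+1}+1/2}\frac{\dd s}{P_i+\Gamma s^2/2},\qquad\frac1{2N}\le\int_{I_i}m\le\frac3{2N}.
\end{equation}

\smallskip
\textbf{3}. \textit{The case $\gamma<\infty$.} Put $q_i=P_i-p(x_i)$. On a regular gap $c\le a\le C$, so $\Phi\ge cm\min(1,(m-a)^2)$. Since $m-a=q_i+O(|I_i|)$, we get
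\[
\frac1N\min(1,q_i^2)\le C\int_{I_i}\Phi+\frac{C|I_i|}N .
\]
Let $\mathcal I$ consist of the gaps that are not regular or have $|q_i|>\frac12\min p$. Then
\[
\frac{|\mathcal I|}N+\frac1N\sum_{i\notin\mathcal I}\omega_i\le C(D_0+N^{-1}),\qquad\omega_i:=q_i^2+y_i^2+y_{i+1}^2 .
\]
For $i\notin\mathcal I$, expand \eqref{gap} by Taylor's formula, using \eqref{vol} and its derivative in $\rho$. With coefficients evaluated at $x_i$,
\[
\ell_i=\frac1\rho-\frac{q_i}{\rho^2p'}+\frac{y_{i+1}-y_i}{p+\Gamma/8}+O(\omega_i).
\]
Insert this in $NT_i=u_x\,[p'-\ell_i(\rho p'+q_i)]+O(N^{-1})$. The constant terms and the terms linear in $q_i$ cancel, leaving
\[
NT_i=-b(x_i)(\bar y_{i+1}-\bar y_i)+O(\omega_i+N^{-1}),\qquad b=\frac{u_x\rho p'}{p+\Gamma/8}.
\]
Summation by parts bounds the sum of $b(x_i)(\bar y_{i+1}-\bar y_i)$ over all $i$ by $\|\partial_xb\|_1$. The sum over $\mathcal I$ is $O(|\mathcal I|)$. With \eqref{exc}, we obtain $|\mathcal LD|\le C(D_0+N^{-1})$.

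\smallskip
\textbf{4}. \textit{The case $\gamma=\infty$.} By \eqref{pb} and \eqref{exc},
\[
|\mathcal LD|\le C\Big(D_0+\Gamma^{-1}+\sum_{i\text{ regular}}P_i|I_i|\Big).
\]
The gaps with $P_i\le4\max p$ contribute $O(\Gamma^{-1})$ in total. On any other regular gap, \eqref{gap} gives $P_i|I_i|\le\frac CN\min(1,\sqrt{P_i/\Gamma})$. On the part of that gap where $|y|\le\min(\frac14,\sqrt{P_i/(2\Gamma)})$, we have $a\le P_i/2\le m/2$, and so $\Phi\ge cm$. Using $\dd y=Nm\,\dd x$ again, we find $P_i|I_i|\le C\int_{I_i}\Phi$. Thus $|\mathcal LD|\le C(D_0+\Gamma^{-1})$.

\smallskip
\textbf{5}. \textit{Convergence.} Apply \eqref{Nbody} with $h=h_\Gamma(\rho)$ and $k=\int p$. The residual $(p'_\Gamma-p'_\gamma)(\rho)\,\partial_x\log\rho$ tends to zero uniformly. By \eqref{D0}, Steps 3 and 4, and Gr\"onwall's inequality, $\sup\K\to0$. If $\varphi$ is smooth and $\partial_t\varphi+u\partial_x\varphi=0$, then \eqref{current} gives
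\[
\frac{\dd}{\dd t}\int\varphi\,(\rho_{N:1}-\rho)=\int(J_{N:1}-\rho_{N:1}u)\,\partial_x\varphi\longrightarrow0
\]
uniformly in time. Since $\varphi$ can be prescribed at any one time, \eqref{conv} follows.

\smallskip
\textbf{6}. \textit{Initial data.} For any $X\in\Omega$, put $\ell_i=N|I_i|$ and $p_i=p_\Gamma(1/\ell_i)$. On $I_i$, solve
\[
\tilde y'=N\tilde m,\qquad\tilde m=p_i+\Gamma\tilde y^2/2,\qquad\tilde y(x_i+)=-\tfrac12 .
\]
By \eqref{vol}, $\tilde y$ reaches $\frac12$ at $x_{i+1}$. So $\tilde m$ is a probability density and $\|\mu_X-\tilde m\|_{-1}\le\|\tilde y\|_2/N$. Using $\tilde m$ in \eqref{U} gives
\[
D(0,X)\le\frac1N\sum_i\big(h_\Gamma(1/\ell_i)-h_\Gamma(\rho_0(x_i))\big)+\sum_i\int_{I_i}\big(p_\Gamma(\rho_0)-p_i\big).
\]
By \eqref{D0}, only an upper bound on $\langle D\rangle_0$ is needed.

Let $\gamma=\infty$. The second sum is at most $C/\Gamma$. By \eqref{pb}, the $i$th term of the first sum is at most
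\[
\int_{-1/2}^{1/2}\log\Big(1+\frac{4\pi^2}{(\Gamma\ell_is)^2}\Big)\dd s\le C(\Gamma\ell_i)^{-1/2}.
\]
For independent positions, the gap to the right of a given ion is shorter than $z/N$ with probability at most $\|\rho_0\|_\infty z$. Hence $\langle D\rangle_0\le C\Gamma^{-1/2}$.

Let $\gamma<\infty$ and $\hbar N\to0$. Choose points $z_i$ that divide $\rho_0$ into $N$ equal masses. Take the normalized symmetrized product of the packets $\zeta((x-z_i)\sqrt{N/\hbar})\,e^{iu_0(z_i)(x-z_i)/\hbar}$, with $\zeta$ as in \S\ref{S4}. Their supports have length $o(1/N)$ and are disjoint. So $\K(0)\le C\hbar N$ and $\rho_{N:1}(0)\rightharpoonup\rho_0$. On the support of this state, $\ell_i\rho_0(x_i)\to1$ uniformly. Hence $\langle D\rangle_0\le o(1)$.
\end{proof}

\section{Well-Posedness Theory}\label{S7}
In this section all parameters are fixed, and constants may depend on them.

\begin{lem}\label{ell}
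For $X\in\Omega$, problem \eqref{U} has a unique minimizer $m=e^V$. The potential $V$ solves \eqref{PB}, and $V-\e^{-1}g\star\chi_r\star\mu_X\in W^{2,4}\subset C^1$. Moreover, $U\in C^1(\Omega)$ and \eqref{force} holds.
\end{lem}
\begin{proof}
Let $k_X=\exp(\e^{-1}g\star\chi_r\star\mu_X)$. This function is bounded below by a positive constant. It is Lipschitz for $d=1,3$. For $d=2$ it has singularities $|x-x_i|^{-\Gamma/2\pi}$, where $\Gamma\le1$. In all cases $k_X\in L^4$, and $X\mapsto k_X$ is $C^1$ from $\Omega$ to $L^{8/5}$.

With $V=\log k_X+\phi$, equation \eqref{PB} becomes
\[
-\e\Delta\phi+k_Xe^\phi=1 .
\]
A large constant is a supersolution. If $-\e\Delta\phi_0=1-k_X/\int k_X$, then $\phi_0-C$ is a bounded subsolution for large $C$. So there is a bounded solution. It is unique by monotonicity, and it lies in $W^{2,4}$. For any competitor $m'$, the functional in \eqref{U} exceeds its value at $m=e^V$ by $\frac1{2\e}\|m'-m\|_{-1}^2+H(m'|m)$. Thus $m$ is the unique minimizer.

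We have $W^{2,8/5}\subset C^0\cap H^1$. The operator $-\e\Delta+m:W^{2,8/5}\to L^{8/5}$ is injective and Fredholm of index zero. By the implicit function theorem, $X\mapsto\phi$ is $C^1$ with values in $W^{2,8/5}$. The equation for $\phi$ gives
\[
U=\frac1{2\e}\Big(\frac1{N^2}\sum_{i\ne j}g(x_i-x_j)+c_N\Big)+1-\int\Big(\frac\e2|\nabla\phi|^2+k_Xe^\phi-\phi\Big).
\]
The last integral is stationary with respect to $\phi$. Differentiating in $x_j$ therefore yields \eqref{force}.
\end{proof}

Proposition \ref{P} relies only on this lemma. Taking $\rho\equiv1$ there, we see that $U+C_3\ge1$ for some $C_3$. We also see that, for a smooth field $b$,
\begin{equation}\label{rel}
|v\cdot\nabla U|\le C(U+C_3),\qquad\text{where }v(X)=(b(x_1),\dots,b(x_N)).
\end{equation}
The form $\mathfrak q(\Psi,\Psi)=\frac{\hbar^2}2\|\nabla\Psi\|_2^2+N\int U|\Psi|^2$ is densely defined, bounded below and closed on $\mathfrak D=H^1\cap L^2((U+C_3)\dd X)$. We define $\mathscr H$ as the associated self-adjoint operator, and $R(t)=e^{-it\mathscr H/\hbar}R(0)e^{it\mathscr H/\hbar}$. A density operator $\sum_k\lambda_k|\Psi_k\rangle\langle\Psi_k|$ has \emph{finite energy} if $\sum_k\lambda_k\mathfrak q(\Psi_k,\Psi_k)<\infty$. This quantity is conserved.

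\begin{lem}\label{dyn}
Let $\Psi(t)=e^{-it\mathscr H/\hbar}\Psi(0)$ with $\Psi(0)\in\mathfrak D$. Then \eqref{mass} holds. Moreover, \eqref{mom} holds with $\mathcal W=NU$ and $v$ as in \eqref{rel}, for every $b\in C^1([0,T];C^\infty)$.
\end{lem}
\begin{proof}
We use the difference quotient argument familiar from the virial theorem; cf.\ \cite{GG}. By the spectral theorem, $\Psi\in C(\mathbb R;\mathfrak D)\cap C^1(\mathbb R;\mathfrak D^*)$. If $A$ and $A^*$ are bounded on $L^2$ and on $\mathfrak D$, it follows that
\begin{equation}\label{Ehr}
\frac{\dd}{\dd t}(\Psi,A\Psi)=\frac i\hbar\big[\mathfrak q(\Psi,A\Psi)-\mathfrak q(A^*\Psi,\Psi)\big].
\end{equation}
By the product rule, it suffices to treat time-independent $\varphi$ and $b$. The choice $A=\varphi$ gives \eqref{mass}.

The flow $\Theta_s$ of $v$ preserves $\Omega$. Consider the unitary group $A_s\Psi=(\det\nabla\Theta_s)^{1/2}\,\Psi\circ\Theta_s$. By \eqref{rel},
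\[
|U\circ\Theta_s-U|\le C|s|(U+C_3)\qquad\text{for }|s|\le1 .
\]
Hence $A_s$ is a strongly continuous group on $\mathfrak D$. After a change of variables, the same bound shows that the forms $\mathfrak q_s=s^{-1}(\mathfrak q(A_s\cdot,A_s\cdot)-\mathfrak q)$ are uniformly bounded on $\mathfrak D$. By dominated convergence, $\mathfrak q_s(\Psi,\Psi)$ tends to the right side of \eqref{mom} as $s\to0$.

Take $A=(A_s-1)/s$ in \eqref{Ehr}. The bracket equals $\mathfrak q_s(A_{-s}\Psi,\Psi)$, which has the same limit, since $A_{-s}\Psi\to\Psi$ in $\mathfrak D$. Also $(\Psi,A\Psi)\to\frac i\hbar\int J\cdot v$, because $\Psi\in H^1$. Integrating in time and letting $s\to0$ proves \eqref{mom}.
\end{proof}

\end{document}
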